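# Links concordant to ℂ-boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A link is a *ℂ-boundary* if an algebraic curve in $\mathbb C^2$ cuts it on the boundary of a smoothly embedded 4-ball. Boileau and Rudolph deduced from the Kronheimer–Mrowka theorem that some knots are not concordant to any ℂ-boundary. We prove that this theorem is the only obstruction: a link is concordant to a ℂ-boundary if and only if it is a section of a genus-minimizing surface bounded by a positive torus knot. It follows that ℂ-boundary knots generate exactly the group of squeezed knots, and that an alternating knot is concordant to a ℂ-boundary if and only if $2g_4=-\sigma$.

## §1. Introduction

Let $A$ be an algebraic curve in $\mathbb C^2$, and let $B\subset\mathbb C^2$ be a smoothly embedded closed 4-ball with $\partial B$ transverse to $A$. The link $A\cap\partial B$, oriented as the boundary of $A\cap B$, is called a *ℂ-boundary* [3]. It is a *strong ℂ-boundary* if $A\setminus B$ is connected [18]. Which concordance classes contain such links?

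Strictly pseudoconvex balls give exactly the quasipositive links [2, 25]. If the curve need only be defined near $B$, then every link occurs [26]. For ℂ-boundaries, Boileau and Rudolph [3] showed that some concordance classes, for example that of the figure-eight knot, do not occur. Their tool was the Kronheimer–Mrowka theorem [16, 17]. The same theorem, together with explicit constructions, was used by Kruzhilin and Orevkov [18] and by Orevkov [22] to list the ℂ-boundaries with at most 6 crossings. The question is a smooth one, since every link is topologically concordant to a quasipositive link [4].

Here we answer it for all links. Everything below is smooth and oriented, and links are non-empty. As in [18], $L^*$ is the mirror image of $L$, and $-L$ is $L$ with the orientation reversed.

Let $X$ be a 4-ball. A *spanning surface* of a knot in $\partial X$ is a connected, properly embedded surface $S\subset X$ bounded by this knot. If $B\subset\operatorname{Int}X$ is an embedded 4-ball with $\partial B$ transverse to $S$, we call the link $S\cap\partial B$ a *section* of $S$. The section is *strong* if $S\setminus B$ is connected.

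By Kronheimer and Mrowka, the positive torus knot $T=T_{p,q}$ (with $p,q\ge1$ coprime) has slice genus $g_4(T)=(p-1)(q-1)/2$. We call a spanning surface of $T$ *optimal* if it has this genus.

Let $\chi_s(L)$ be the maximal Euler characteristic of a surface in the 4-ball which is bounded by $L$ and has no closed components. Let $\chi(L,T)$ be the maximal Euler characteristic of a connected cobordism from $L$ to $T$ in $S^3\times[0,1]$. Gluing the two surfaces gives
$$\chi_s(L)+\chi(L,T)\le\chi_s(T)=p+q-pq. \tag{1}$$

**Theorem 1.1.** *Let $L$ be a link.*

(a) *$L$ is concordant to a ℂ-boundary if and only if it is a section of an optimal spanning surface of some positive torus knot.*

(b) *$L$ is concordant to a strong ℂ-boundary if and only if (1) is an equality for some positive torus knot.*

*In both cases, if the condition holds for $T_{p,q}$, then the curve can be taken to be $z^p+w^q=1$.*

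For knots, put $d(K,K')=g_4(K'\#-K^*)$. This is the minimal genus of a cobordism from $K$ to $K'$.

**Corollary 1.2.** *A knot $K$ is concordant to a ℂ-boundary if and only if*
$$g_4(K)+d(K,T)=g_4(T) \tag{2}$$
*for some positive torus knot $T$.*

Thus these are exactly the knots whose slice genus is detected by the Kronheimer–Mrowka theorem through the triangle inequality.

The "only if" parts go back to the argument of [3]. For the converse one cannot straighten the given surface, because an optimal surface need not be isotopic to an algebraic curve (take a connected sum with a knotted 2-sphere). We prove instead that sections, up to concordance, do not depend on the surface.

**Theorem 1.3.** *Let $S_0$ and $S_1$ be spanning surfaces of the same knot which have the same genus. Then every (strong) section of $S_0$ is concordant to a (strong) section of $S_1$.*

Feller, Lewark and Lobb [9] call a knot *squeezed* if it lies on a genus-minimizing cobordism between a negative and a positive torus knot. They show that squeezed knots form a subgroup of the concordance group which contains all quasipositive and all alternating knots. Theorem 1.1 gives this subgroup an algebro-geometric meaning (compare [22, §4.1]). Below, $\tau$ is the Ozsváth–Szabó invariant [24], and the signature $\sigma$ of the positive trefoil is $-2$.

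**Corollary 1.4.** (a) *A knot $K$ is squeezed if and only if $K\#T$ is concordant to a ℂ-boundary for some positive torus knot $T$. The subgroup of the concordance group generated by ℂ-boundaries is the group of squeezed knots.*

(b) *A squeezed knot is concordant to a ℂ-boundary if and only if $g_4=\tau$. In particular, an alternating knot is concordant to a ℂ-boundary if and only if $2g_4=-\sigma$.*

These results concern concordance classes. We do not determine which links in a given class are themselves ℂ-boundaries.

**Plan of the paper.** In §2 we obtain $S_0$ and $S_1$ from one surface by compressing it along two dual systems of discs. This is a four-dimensional form of Sunukjian's theorem [28] that homologous surfaces of equal genus in a simply connected 4-manifold are concordant. The proof follows ideas of Hirose and Yasuhara [12, 13] on extending mapping classes.

In §3 we enlarge a given ball, without changing the concordance class of its section, until it contains both systems of discs. This proves Theorem 1.3. The model is the cork theorem [7, 20]. The new point is that in our situation one obtains a ball, rather than just a contractible manifold.

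In §§4–5 we deduce Theorem 1.1 and its corollaries, and we treat all prime knots with at most 10 crossings.

In §6 we show that "ℂ-boundary" cannot be replaced by "quasipositive link" in Theorem 1.1. We also settle the two cases left open in the tables of [22].

## §2. Dual systems of compressing discs

Let $\Sigma\subset X$ be a spanning surface, and let $c$ be a simple closed curve in its interior. A *membrane* on $c$ is a generically immersed disc $M\subset\operatorname{Int}X$ with $\partial M=c$ which is normal to $\Sigma$ along $c$ and whose interior misses $\Sigma$. Its *index* $e(M)\in\mathbb Z$ is the obstruction to extending the normal field of $c$ in $\Sigma$ to a nowhere zero normal field of $M$. Adding a local kink to $M$ changes the index by $\pm2$.

The *Rokhlin form* (see [10]) is a function $\rho:H_1(\Sigma;\mathbb Z_2)\to\mathbb Z_2$ such that
$$\rho(x+y)=\rho(x)+\rho(y)+x\cdot y,$$
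and $\rho(c)\equiv e(M)\pmod 2$ for every membrane $M$ on $c$.

An embedded membrane $D$ of index $0$ is a *compressing disc*. It has a thickening $D\times[-1,1]$ which meets $\Sigma$ in $\partial D\times[-1,1]$. Replacing this annulus by $D\times\{\pm1\}$ gives the *compressed surface* $\Sigma_D$. We use the same notation when $D$ is a disjoint union of compressing discs. The inverse operation is attaching a *tube* along the arc $\{0\}\times[-1,1]$.

A mapping class of $\Sigma$ is *extendable* if it is induced by a diffeomorphism of the pair $(X,\Sigma)$ which is the identity near $\partial X$. We write $t_c$ for the Dehn twist about $c$.

If $c$ bounds an embedded membrane of index $\pm1$, then $t_c$ is extendable. Indeed, a neighbourhood of the membrane is a 4-ball which meets $\Sigma$ in a pushed-in Hopf band, and the monodromy of this band extends over the ball; see [13].

The following lemma is known [1, 14]. We recall the proof.

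**Lemma 2.1.** *Let $S_0$ and $S_1$ be spanning surfaces of the same knot. By attaching tubes to each of them, one can make them isotopic to one surface $\Sigma$ with $\pi_1(X\setminus\Sigma)=\mathbb Z$. The genus of $\Sigma$ can be taken arbitrarily large.*

*Proof.* Fix a Seifert surface $G\subset\partial X$ of the knot. The closed surface $S_i\cup G$ bounds a connected oriented 3-manifold in $X$. A Heegaard surface of this manifold, separating $S_i$ from $G$, is obtained by attaching tubes to $S_i$. It is also obtained by attaching tubes to a pushed-in copy of $G$.

The complement of this copy has fundamental group $\mathbb Z$, and homotopic arcs in a 4-manifold are isotopic. Hence all tubes on the copy of $G$ are trivial. The resulting surface therefore depends only on its genus, and its complement has group $\mathbb Z$. It remains to equalize the two genera by adding more trivial tubes. ∎

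**Lemma 2.2.** *Suppose that $\pi_1(X\setminus\Sigma)=\mathbb Z$. Let $\Sigma'$ be obtained from $\Sigma$ by attaching a tube with both feet in a collar of $\partial\Sigma$, and let $\Sigma^\circ$ be the complement of this collar. If $c\subset\Sigma^\circ$ is a simple closed curve with $\rho(c)=1$, then $t_c$ is an extendable mapping class of $\Sigma'$.*

*Proof.* We first consider a simple closed curve $a\subset\Sigma'$ with $\rho(a)=1$ which runs exactly once over the tube. Choose a neighbourhood $U=I\times D^3$ of the middle part of the tube, so that
$$\Sigma'\cap U=I\times C,\qquad a\cap U=I\times\{x\},$$
where $C$ is a round circle centred at the origin in $\operatorname{Int}D^3$, and $x\in C$.

The complement of $\Sigma'\cup U$ is homotopy equivalent to the complement of the union of $\Sigma$ and an arc. So its fundamental group is $\mathbb Z$. Push $a$ off $\Sigma'$, radially outwards in $U$, choosing the direction outside $U$ so that the linking number with $\Sigma'$ is zero. The resulting curve is null-homotopic in this complement. Hence $a$ bounds a membrane $M$ which meets $U$ only in the radial strip from $I\times\{x\}$ to $I\times\partial D^3$. Its index is odd, so after adding kinks we may assume $e(M)=1$.

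The spheres $\{s\}\times\partial D^3$, $s\in I$, are pairwise disjoint, miss $\Sigma'$, and have trivial normal bundles. Each meets $M$ transversally in one point. Remove the double points of $M$ by Norman's trick [21], using a different sphere for each double point. The result is an embedded membrane on $a$. It is a connected sum of $M$ with spheres of normal Euler number zero, so its index is still $1$. Thus $t_a$ is extendable.

Now let $c$ be as in the statement. It is non-separating because $\rho(c)\ne0$. So there is a simple closed curve $a$ which runs once over the tube and meets $c$ transversally in one point. Twisting $a$ around the tube changes $\rho(a)$ by $1$, so we may assume $\rho(a)=1$. The curve $a'=t_a(c)$ also runs once over the tube, and
$$\rho(a')=\rho(a)+\rho(c)+1=1.$$
Therefore $t_c=t_a^{-1}t_{a'}t_a$ is extendable. ∎

We need the following theorem of Calderon–Salter [6] and Hamenstädt [11]: *on a closed surface of genus at least 5, the stabilizer of a quadratic form $\rho$ in the mapping class group is generated by Dehn twists about curves with $\rho=1$.*

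**Lemma 2.3.** *On a surface $P$ of genus at least 5 with one boundary circle, the stabilizer of $\rho$ is generated by the boundary twist and the twists about curves with $\rho=1$.*

*Proof.* Let $\hat P$ be $P$ capped with a disc. By the theorem above and the Birman exact sequence [8, §4.2], it suffices to obtain the push maps along a generating set of $\pi_1(\hat P)$. The push map along a simple loop is $t_{c'}t_{c''}^{-1}$, where $c'$ and $c''$ are homologous to the loop. So it suffices to generate $\pi_1(\hat P)$ by simple loops with $\rho=1$.

Choose standard generators $a_1,b_1,a_2,b_2,\dots$ with $\rho(a_1)=\rho(b_1)=1$. Replace each generator $x$ with $\rho(x)=0$ by a simple loop $xa_1^{\pm1}$. This loop has $\rho=1$. ∎

**Proposition 2.4.** *Let $S_0$ and $S_1$ be spanning surfaces of the same knot which have the same genus. Then there exist a spanning surface $\Sigma$ and two systems $D=D_1\sqcup\dots\sqcup D_k$ and $E=E_1\sqcup\dots\sqcup E_k$ of compressing discs such that:*

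(i) *$\partial D_i$ meets $\partial E_i$ transversally in one point, and $\partial D_i\cap\partial E_j=\varnothing$ for $i\ne j$;*

(ii) *$(X,\Sigma_D)\cong(X,S_0)$ and $(X,\Sigma_E)\cong(X,S_1)$ as oriented pairs.*

The interiors of $D$ and $E$ are allowed to intersect.

*Proof.* Take $\Sigma$ of genus at least 5 as in Lemma 2.1. The cocores of the tubes give two systems $D$ and $E$ satisfying (ii). They have the same number $m$ of discs, because $S_0$ and $S_1$ have the same genus. Put $\alpha_i=\partial D_i$ and $\beta_i=\partial E_i$. Each of these two systems of curves has connected complement, and $\rho$ vanishes on all the curves.

Extend the $\alpha_i$ to a geometric symplectic basis of $\Sigma$, and let $\alpha_i'$ be the curve dual to $\alpha_i$. Replacing $\alpha_i'$ by $t_{\alpha_i}(\alpha_i')$ if necessary, we may assume $\rho(\alpha_i')=0$. Choose curves $\beta_i'$ dual to the $\beta_i$ in the same way.

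In both bases, the remaining curves span a subspace whose Arf invariant is that of $\rho$. So they can be chosen with the same values of $\rho$. Hence there is a diffeomorphism $\varphi$ of $\Sigma$ which preserves $\rho$ and satisfies $\varphi(\beta_i)=\alpha_i'$ for all $i$. We may assume that $\varphi$ is supported in the complement $\Sigma^\circ$ of a collar of $\partial\Sigma$, and that $\Sigma^\circ$ contains all the chosen curves.

Attach a trivial tube to this collar, inside a small ball disjoint from $D\cup E$. Call the new surface $\Sigma'$. The small ball contains two compressing discs $D_{m+1}$ and $E_{m+1}$ whose boundaries meet once. Compression along either of them gives back $\Sigma$, up to isotopy. Add these discs to $D$ and $E$ respectively.

By Lemma 2.3, after composing $\varphi$ with a power of the twist about $\partial\Sigma^\circ$, it is a product of twists about curves in $\Sigma^\circ$ with $\rho=1$ and their inverses. By Lemma 2.2, it is then induced by a diffeomorphism $\Phi$ of $(X,\Sigma')$. We have $\Phi(\beta_i)=\alpha_i'$ for $i\le m$, and $\Phi(\partial E_{m+1})=\partial E_{m+1}$. So $\Sigma'$, $D$ and $\Phi(E)$ satisfy (i) and (ii). ∎

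## §3. Construction of a fancy ball

If $B\subset\operatorname{Int}B'$ are smooth 4-balls, then $B'\setminus\operatorname{Int}B\cong S^3\times[0,1]$ by the disc theorem.

We also use the *normal form* of a surface in $S^3\times[0,1]$; see [5, 15]. Suppose that the height is a Morse function on the surface. By an ambient isotopy which is fixed on the boundary and creates no new critical points, one can put all minima below all saddles, and all maxima above them. The saddles can be put on one level, where they appear as disjoint bands, and then arranged in any order.

We shall leave the surface fixed and apply the inverse isotopy to the level spheres.

**Lemma 3.1.** *Let $C\subset S^3\times[0,1]$ be a properly embedded surface. Let $L$ be a sublink of $C\cap(S^3\times\{0\})$ which meets every component of $C$. Then, after an isotopy fixed on the boundary, the following hold.*

(i) *Every component of $C\cap(S^3\times[0,\frac12])$ is planar, and has exactly one boundary circle in $L$ and exactly one on the level $\frac12$.*

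(ii) *There are no minima above the level $\frac12$.*

*Proof.* Put $C$ in normal form. Consider the graph whose vertices are the circles on a level between the minima and the saddles, and whose edges are the bands. Each component of this graph contains a vertex coming from $L$. Choose a spanning forest with exactly one such vertex in each tree. Put the minima and the saddles of this forest below the level $\frac12$, and all other critical points above it. ∎

**Lemma 3.2.** *Let $N\subset\operatorname{Int}X$ be a submanifold obtained from disjoint 4-balls by attaching 1-handles. Suppose that $\partial N$ is transverse to a spanning surface $\Sigma$. Then there is a 4-ball $B_1$ with $N\subset B_1\subset\operatorname{Int}X$ such that $\Sigma\cap B_1$ is the disjoint union of $\Sigma\cap N$ and finitely many discs.*

*Proof.* Join the components of $N$ by 1-handles which miss $\Sigma$. We may then assume that $N$ has a single 0-handle.

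The cores of the 1-handles are disjoint arcs in the complement of the 0-handle, which is a simply connected 4-manifold. So they are ambient isotopic to small standard arcs. Hence there are disjoint discs, properly embedded in the exterior of $N$, one for each 1-handle, such that the boundary of each disc runs once over its own 1-handle and misses the others.

Make these discs transverse to $\Sigma$, with boundaries disjoint from $\Sigma$. Adding their thin neighbourhoods to $N$ cancels the 1-handles and gives a ball. Each intersection point with $\Sigma$ contributes one disc to $\Sigma\cap B_1$. ∎

From now on, $\Sigma$, $D$ and $E$ are as in Proposition 2.4. We fix thickenings $D_i\times[-1,1]$ and put $S=\Sigma_D$.

**Lemma 3.3.** *Every (strong) section of $S$ is concordant to a (strong) section cut by a ball $B$ with the following properties.*

(i) *$B$ is disjoint from all $D_i\times[-1,1]$ and all $\partial E_i$. In particular, $\Sigma\cap B=S\cap B$.*

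(ii) *$\partial B$ is transverse to $E$, and $E\cap B$ is a disjoint union of discs.*

*Proof.* Start with any ball $B$ cutting the given section. We modify it by two kinds of operations:

- moving $B$ by an ambient isotopy which preserves $S$;
- passing to a smaller ball $B'$ such that $S\cap(B\setminus\operatorname{Int}B')$ is a concordance.

Both preserve the concordance class of the section and the property of being strong. At each stage we write $F=S\cap B$.

A neighbourhood of $\partial D_i\cup\partial E_i$ in $\Sigma$ is a punctured torus, which becomes a disc $\theta_i\subset S$ after compression along $D_i$. Since $S$ is connected, an operation of the first kind makes $F$ disjoint from all the $\theta_i$.

Next apply Lemma 3.1 to $F$, taking $L=\partial F$ and measuring the height inwards from $\partial B$. This gives an operation of the second kind, after which the radial function of $B$ has no local maxima on $F$. Consequently
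$$\pi_1(\partial B\setminus\partial F)\to\pi_1(B\setminus F)$$
is surjective.

The arcs $\{0\}\times[-1,1]\subset D_i\times[-1,1]$ have their ends outside $B$. By this surjectivity they can be homotoped off $B$ in the complement of $S$, keeping their ends fixed. In dimension four the homotopy can be taken to be an isotopy. So an operation of the first kind makes $B$ disjoint from these arcs, and then from the whole of each $D_i\times[-1,1]$. Since $\partial E_i\subset\theta_i\c up(D_i\times[-1,1])$, this gives (i).

Finally, perturb $E$ so that it is transverse to $\partial B$ and generic with respect to the radial function. The surface $F\sqcup(E\cap B)$ is properly embedded in $B$. Put it in normal form, with all saddles of $F$ at smaller radii than all saddles of $E\cap B$. Let $B'$ be the ball bounded by a level sphere between these two groups of saddles.

The surface $F$ has no critical points outside $B'$, so passing to $B'$ is an operation of the second kind. The surface $E\cap B'$ has only minima, so it is a union of discs. ∎

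*Proof of Theorem 1.3.* By Proposition 2.4 we may take $S_0=\Sigma_D$ and $S_1=\Sigma_E$. We may also assume that the given section $L$ is cut by a ball $B$ as in Lemma 3.3. Put $F=\Sigma\cap B$.

After a small perturbation of $E$, the intersection $D\cap E$ consists of the points $p_i=\partial D_i\cap\partial E_i$ and finitely many transverse interior points. All these points lie outside $B$.

*Step 1: a 1-handlebody containing $B$, $D$ and $E$.* By Lemma 3.3(ii), each $E_i\setminus\operatorname{Int}B$ is a disc with holes, and in particular is connected. Choose disjointly embedded open arcs as follows.

- In $D_i$, join $p_i$ to each interior point of $D_i\cap E$.
- In $E_i\setminus B$, join $p_i$ to each interior point of $E_i\cap D$ and to one point of each circle of $E_i\cap\partial B$.

Let $\Gamma$ be the graph formed by the closures of these arcs and the points $p_i$. Let $N_0$ be the union of a slightly enlarged copy of $B$ and a thin regular neighbourhood of $\Gamma$. It is obtained from disjoint balls by attaching 1-handles. It meets $\Sigma$ in a slightly enlarged copy $F^+$ of $F$ and in small discs around the points $p_i$.

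The closures of the sets $D_i\setminus N_0$ and $E_i\setminus N_0$ are $2k$ pairwise disjoint discs. The boundary of each of them consists of one arc in $\partial N_0$ and one arc in $\Sigma$. Let $N$ be the union of $N_0$ and thin neighbourhoods of these discs.

Each neighbourhood is a 4-ball glued to $N_0$ along a 3-ball, because the arc in $\Sigma$ is a free edge of the disc. Hence $N$ is diffeomorphic to $N_0$. Each neighbourhood meets $\Sigma$ in a band along the free edge. By Proposition 2.4(i),
$$\Sigma\cap N=F^+\sqcup\Theta_1\sqcup\dots\sqcup\Theta_k,$$
where $\Theta_i$ is a punctured torus containing $\partial D_i\cup\partial E_i$. Moreover, $B\cup D\cup E\subset\operatorname{Int}N$.

*Step 2: a ball.* By Lemma 3.2 there is a ball $B_1\supset N$ such that
$$\Sigma\cap B_1=F^+\sqcup\Theta_1\sqcup\dots\sqcup\Theta_k\sqcup\Delta_1\sqcup\dots\sqcup\Delta_r, \tag{3}$$
where the $\Delta_j$ are discs.

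*Step 3: fusion.* The surface $\Sigma$ is connected, and each $\Theta_i$ and each $\Delta_j$ has a single boundary circle. Hence every component of $\Sigma\setminus\operatorname{Int}B_1$ meets $\partial F^+$. Apply Lemma 3.1 in $X\setminus\operatorname{Int}B_1$ to the sublink $\partial F^+$.

We get a ball $B_2\supset B_1$ such that every component of $\Sigma\cap(B_2\setminus\operatorname{Int}B_1)$ is planar, with exactly one boundary circle in $\partial F^+$ and exactly one in $\partial B_2$. The remaining boundary circles of these components are the circles $\partial\Theta_i$ and $\partial\Delta_j$. Put $L'=\Sigma\cap\partial B_2$.

*Step 4: the two compressions.* Perform the compressions along $D$ and along $E$ inside $\operatorname{Int}N$. Then $\Sigma_D$ and $\Sigma_E$ both coincide with $\Sigma$ outside $B_1$. So $L'$ is a section of $\Sigma_E=S_1$.

Compression along $D$ takes place outside $B$ and turns each $\Theta_i$ into a disc. By (3), the surface $\Sigma_D\cap(B_1\setminus\operatorname{Int}B)$ consists of the annuli $F^+\setminus\operatorname{Int}F$ and of discs. These discs cap off all the remaining boundary circles of the planar surfaces of Step 3. Therefore
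$$\Sigma_D\cap(B_2\setminus\operatorname{Int}B)$$
is a union of annuli, each joining a component of $L$ to a component of $L'$. This is a concordance from $L$ to $L'$ in $B_2\setminus\operatorname{Int}B\cong S^3\times[0,1]$.

Finally, $\Sigma_E\setminus B_2=\Sigma_D\setminus B_2$, and this surface is diffeomorphic to $\Sigma_D\setminus B$. So the section $L'$ is strong if $L$ is. ∎

**Remark 3.4.** The concordance lies on $S_0$, not on $S_1$. The discs $E$ may pass through $B$, so the link cut by $S_1$ on $\partial B$ can be quite different from $L$. Equality of the genera is what allows the discs of $D$ and $E$ to be paired, so that each $\Theta_i$ is killed by both compressions.

## §4. Links concordant to (strong) ℂ-boundaries

For coprime $p,q\ge1$, let $A_{p,q}=\{z^p+w^q=1\}$. Its intersection with a sufficiently large ball $X$ is an optimal spanning surface of $T_{p,q}$, and its part outside $X$ is an annulus. So the (strong) sections of this surface are (strong) ℂ-boundaries.

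**Lemma 4.1.** *Every (strong) ℂ-boundary is a (strong) section of an optimal spanning surface of a positive torus knot.*

*Proof.* Let $L=A\cap\partial B$, where $A=\{f=0\}$ and $f$ is reduced. Choose coprime $p,q>\deg f$, and put
$$A'=\{f+\varepsilon(z^p+w^q)=\eta\}$$
with generic small $\varepsilon$ and $\eta$. This curve is smooth, and $A'\cap\partial B$ is isotopic to $L$.

Give $z$ and $w$ the weights $1/p$ and $1/q$. Then all monomials of $f$ have weight less than $1$. Rescaling with these weights shows that, in a large ellipsoid $X\supset B$, the curve $A'$ is a Milnor fibre of $z^p+w^q$. Thus $A'\cap X$ is an optimal spanning surface of $T_{p,q}$, and $A'\setminus X$ is an annulus.

Suppose that $A\setminus B$ is connected. Before choosing $\varepsilon$ and $\eta$, fix a round ball $X_0$ which contains $B$ in its interior and whose boundary is transverse to $A$. Every component of $A\cap(X_0\setminus B)$ reaches $\partial X_0$. The same holds for $A'$, because the perturbation only replaces neighbourhoods of singular points by their Milnor fibres, which are connected.

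By the maximum principle, $A'\setminus X_0$ has no bounded components. Since $A'$ has one end, $A'\setminus B$ is connected. Hence the section is strong. ∎

*Proof of Theorem 1.1.* (a) Suppose that $L$ is concordant to a ℂ-boundary $L'$. By Lemma 4.1, $L'$ is a section of an optimal surface. Insert a concordance from $L'$ to $L$, followed by its reverse, in a collar of the sphere which cuts $L'$. The new surface is still optimal, and it has $L$ as a section. This section is strong if $L'$ was strong.

Conversely, let $L$ be a (strong) section of an optimal spanning surface $S_0$ of $T_{p,q}$. Apply Theorem 1.3 with $S_1=A_{p,q}\cap X$. We obtain a (strong) ℂ-boundary which is concordant to $L$ and is cut by $A_{p,q}$.

(b) By what we have just proved, $L$ is concordant to a strong ℂ-boundary if and only if it is a strong section of an optimal surface $S$ for some $T$.

Given such a section, the surfaces $S\cap B$ and $S\setminus\operatorname{Int}B$ show that
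$$\chi_s(L)+\chi(L,T)\ge\chi(S)=\chi_s(T).$$
So (1) is an equality. Conversely, if (1) is an equality, glue two surfaces which realize $\chi_s(L)$ and $\chi(L,T)$. The result is an optimal surface with $L$ as a strong section. ∎

*Proof of Corollary 1.2.* If a section of a spanning surface $S$ is a knot, then it is strong, because every component of $S\setminus B$ is adjacent to it. Moreover, $\chi_s(K)=1-2g_4(K)$ and $\chi(K,T)=-2d(K,T)$. So equality in (1) is the same as (2). ∎

**Corollary 4.2.** *Let $L$ be the closure of an $n$-braid with exponent sum $e$. If the slice–Bennequin inequality $\chi_s(L)\le n-e$ of [27] is an equality, then $L$ is concordant to a strong ℂ-boundary.*

*Proof.* By inserting positive generators, we can transform the braid into $(\sigma_1\cdots\sigma_{n-1})^m$ for some $m$ coprime to $n$. This gives a connected cobordism from $L$ to $T_{n,m}$ of Euler characteristic $e-m(n-1)$. Adding $\chi_s(L)=n-e$ gives $n+m-nm$. So (1) is an equality. ∎

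**Remark 4.3.** For $p=q=1$, the proof of Theorem 1.1 shows that a link is concordant to one cut by a complex line if and only if it is a section of a possibly knotted 2-sphere in $S^4$. Some links cut by a line were studied in [18, §§4–5].

## §5. Squeezed knots and knots with at most 10 crossings

We use the following properties of $\tau$ from [24]:

- it is a concordance homomorphism with $|\tau|\le g_4$;
- it equals $g_4$ on positive torus knots;
- it equals $-\sigma/2$ on alternating knots.

Let $T_1$ and $T_2$ be positive torus knots. The first two properties give $d(-T_1^*,T_2)=g_4(T_1)+g_4(T_2)$. So a knot $K$ is squeezed between $-T_1^*$ and $T_2$ if and only if
$$g_4(K\#T_1)+d(K,T_2)=g_4(T_1)+g_4(T_2). \tag{4}$$

*Proof of Corollary 1.4.* (a) If $K$ satisfies (2), then it satisfies (4) with $T_2=T$ and any $T_1$, by the triangle inequality. So every knot concordant to a ℂ-boundary is squeezed. Squeezed knots form a subgroup containing the torus knots [9, Prop. 1.2]. Hence $K$ is squeezed whenever $K\#T$ is concordant to a ℂ-boundary.

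Conversely, suppose that (4) holds, and put $Q=T_1\#T_2$. This is a positive braid knot, so it is a ℂ-boundary by [25], and $g_4(Q)=g_4(T_1)+g_4(T_2)$. By Corollary 1.2, there is a positive torus knot $T$ with $g_4(Q)+d(Q,T)=g_4(T)$. Since $d(K\#T_1,Q)=d(K,T_2)$, we get
$$g_4(K\#T_1)+d(K\#T_1,T)\le g_4(K\#T_1)+d(K,T_2)+d(Q,T)=g_4(T).$$
The opposite inequality always holds. So $K\#T_1$ is concordant to a ℂ-boundary by Corollary 1.2.

Since $T_1$ is itself a ℂ-boundary, every squeezed class is a difference of two classes of ℂ-boundaries. This proves the statement about subgroups.

(b) For any knot $K$ and any positive torus knots $T_1$ and $T_2$, we have
$$g_4(T_2)-d(K,T_2)\le\tau(K)\le g_4(K\#T_1)-g_4(T_1). \tag{5}$$
The left inequality shows that (2) implies $g_4(K)=\tau(K)$.

If (4) holds, then the two outer terms of (5) are equal. So $\tau(K)=g_4(T_2)-d(K,T_2)$, and the equality $g_4(K)=\tau(K)$ implies (2). The last assertion follows because alternating knots are squeezed [9, Prop. 1.2]. ∎

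**Proposition 5.1.** *A prime knot with at most 10 crossings is concordant to a ℂ-boundary if and only if it has $g_4=\tau$ and is not one of $9_{42}$, $10_{125}$, $10_{132}$, $10_{136}$ or their mirror images.*

*Proof.* By [9, Prop. 1.3], these four knots are not squeezed, so Corollary 1.4(a) excludes them. All the other knots in question are known to be squeezed, except possibly $10_{130}$ and $10_{141}$. For the squeezed ones, apply Corollary 1.4(b).

The knots $10_{130}$ and $10_{141}$ have $\tau=0$ and are not slice [19]. So neither they nor their mirror images satisfy $g_4=\tau$, which is necessary by (5). ∎

## §6. Three examples of links

As in [18], we denote the positive Hopf link by $2_1$. The link $2_1\#2_1^*$ is a strong ℂ-boundary [18, Table 1].

**Proposition 6.1.** *The link $2_1\#2_1^*$ is not concordant to a quasipositive link.*

*Proof.* Suppose it is concordant to the closure $L$ of a quasipositive $n$-braid with exponent sum $e$. Then $\chi_s(L)=n-e$ by [27]. The link $L$ has three slice components, with linking numbers $1$, $-1$ and $0$. It does not bound three disjoint discs, so $\chi_s(L)\le1$. Hence $e-n\ge-1$.

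Let $n_i$ and $e_i$ be the number of strings and the exponent sum of the sub-braid which forms the $i$-th component. The slice–Bennequin inequality gives $e_i-n_i\le-1$. So
$$e-n=\sum_i(e_i-n_i)+2(1-1+0)\le-3,$$
which is a contradiction. ∎

We do not know whether every ℂ-boundary *knot* is concordant to a quasipositive knot.

The tables of [22] leave open whether two ℂ-boundaries with 6 crossings are strong. One is $3_1\sqcup3_1^*$. The other is the link $L_f$ of [18, §4], which is L6n1(0,0)\* in [22]. It is cut on the round sphere by three complex lines through the origin, with the orientation of one line reversed. Neither link is a strong ℂ-boundary, even up to concordance.

**Proposition 6.2.** *If a knot $K$ is not slice, then $K\sqcup-K^*$ is not concordant to a strong ℂ-boundary.*

*Proof.* Let $C$ be a connected cobordism from $L=K\sqcup-K^*$ to a positive torus knot $T$. Choose an arc in $C$ joining the two components of $L$. It has a neighbourhood of the form $(D^3,D^1)\times I$.

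Replace $D^1$ by a knotted arc, so that $-K^*$ is added to the first component of $L$ and $K$ is added to the second. We obtain a cobordism, diffeomorphic to $C$, from a split union of two slice knots to $T$. Hence $\chi(C)+2\le\chi_s(T)$.

Since $K$ is not slice, $\chi_s(L)\le0$. So (1) is strict for every $T$, and Theorem 1.1(b) applies. ∎

**Proposition 6.3.** *The link $L_f$ is not concordant to a strong ℂ-boundary.*

*Proof.* Suppose that a strong ℂ-boundary $A\cap\partial B$ is concordant to $L_f$. After a perturbation, we may assume that $A$ is a smooth curve of some degree $m$ in $\mathbb{CP}^2$, with $A\setminus B$ connected. The linking numbers of $L_f$ are non-zero, so $\chi(A\cap B)\le1$.

Blow up a point of $B$, and let $H$ and $\mathcal E$ be the classes of a line and of the exceptional sphere. In the blown-up ball, $L_f$ bounds three disjoint discs, namely the strict transforms of the three lines. Their total intersection number with $\mathcal E$ is $1+1-1=1$.

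Replace $A\cap B$ by the concordance together with these discs. We get a connected surface in the class $mH-\mathcal E$ whose Euler characteristic is at least $\chi(A)+2$. But this class is represented by a smooth complex curve diffeomorphic to $A$, obtained by blowing up a point of $A$. This contradicts the symplectic Thom conjecture, proved in [23]: a connected symplectic surface in a closed symplectic 4-manifold minimizes genus in its homology class. ∎
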